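\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}

\def\tq{c\,c\,\bar{u}\,\bar{d}}
\def\Eth{E_{\rm th}}
\def\s{\vec{s}}
\def\t{\vec{t}}

\begin{document}

\title{How Heavy Must The Quarks Be For A $Q\,Q'\,\bar{u}\,\bar{d}$ Tetraquark To Bind?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stability of doubly heavy tetraquarks at finite quark masses is studied in
the spin-independent string (flip-flop) model. The $Q\,Q'\,\bar{q}\,\bar{q}$
ground state is proved to lie below the two-meson threshold whenever both heavy
quarks are more than four times heavier than the light ones. The proof holds
for every confining potential with $r^2V'(r)$ nondecreasing, and covers the
$c\,c$, $b\,c$ and $b\,b$ systems. The best previous analytic result required a
purely linear potential and a mass ratio above $6402$. For
$Q\,Q\,\bar{q}\,\bar{q}$ with color treated dynamically, a ratio above
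$3N_c+2=11$ is shown to suffice.
\end{abstract}

\maketitle

\section{Introduction \label{intro}}

A tetraquark with two sufficiently heavy quarks has long been known to be stable
\cite{ART,MW}. Gelman and Nussinov \cite{GN} asked whether charm is heavy
enough. Since their stability argument needs $m_Q\to\infty$, they estimated the
$\tq$ mass from a double difference relation,
\begin{equation}
m_{T(\tq)}=m_{\Xi_{cc}}+m_{\Lambda_c}-m_{D^0}-\tfrac14\,(m_{D^*}-m_D)\,.
\label{GN}
\end{equation}
With the SELEX baryon masses this put the state close to the $D\,D^*$ threshold,
where it has since been found, at $3875\,$MeV \cite{Tcc}. Those masses were not
confirmed \cite{Xi}, however, and the measured $m_{\Xi_{cc}}=3621.6\,$MeV
\cite{PDG} turns Eq.~(\ref{GN}) into $4008\,$MeV. Later estimates give $3882$
\cite{KR}, $3978$ \cite{EQ} and $3947\,$MeV \cite{BHM}. None of these is a
bound, and few-body calculations treat one potential at a time.

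Here we replace the estimate by an inequality. We prove that in the string
picture the heavy quark limit is not needed: a mass ratio above four guarantees
binding, for all the usual shapes of the confining potential. The result is a
theorem about a spin-independent model. It does not compete with the measurement
of the mass.

\section{$Q\,Q'\,\bar{q}\,\bar{q}$ States in the String Picture \label{model}}

Let the quarks $1,2$ have masses $M_1\le M_2$, and the antiquarks $3,4$ a common
mass $m$. The Hamiltonian $H=K+U$ is specified by:\\
i) the nonrelativistic kinetic energy $K=-\sum_i\nabla_i^2/2m_i$;\\
ii) a flavor-independent quark-antiquark potential $V(r)$, twice continuously
differentiable for $r>0$, with
\begin{equation}
r^2V'(r)\ \ \mbox{positive and nondecreasing},\qquad V(\infty)=\infty\,;
\label{class}
\end{equation}
iii) a four-body potential for which the strings select the cheapest arrangement,
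\begin{equation}
U\le\min(V_A,V_B)\,,\qquad V_A=V(r_{13})+V(r_{24})\,,\quad
V_B=V(r_{14})+V(r_{23})\,.
\label{U}
\end{equation}

Condition~(\ref{class}) says that the effective color charge does not decrease
with distance. It is satisfied by the Coulomb-plus-linear and logarithmic
potentials and by every positive power of $r$. Equality in Eq.~(\ref{U}) defines
the flip-flop model \cite{Lenz}. The inequality allows for further arrangements,
such as the connected network with two junctions drawn in \cite{GN}. Both types
of arrangement are seen on the lattice \cite{OST}.

Let $E_i$ and $\phi_i$ be the ground state energy and the normalized wave
function of the meson with reduced mass $\mu_i=mM_i/(m+M_i)$. The threshold is
$\Eth=E_1+E_2$. Let $E_T$ be the infimum of $\langle H\rangle$ with the center
of mass at rest. As in \cite{VVR,ARR}, we call the tetraquark bound if
$E_T<\Eth$. Our main result is that (i)--(iii) imply
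\begin{equation}
E_T<\Eth\qquad\mbox{whenever}\qquad M_1,\,M_2>4\,m\,.
\label{main}
\end{equation}

The closest earlier result is that of Ay, Richard and Rubinstein \cite{ARR}.
For $V=r$ and $M_1=M_2=M$ they bounded the length of the string network by a
separable potential, and proved binding for $M/m>6402$. For the same potential
Vijande, Valcarce and Richard \cite{VVR} found binding numerically at
$M/m=1,\dots,5$. Bicudo and Cardoso \cite{BC} studied the Coulomb-plus-linear
case numerically. We know of no earlier proof at a physical mass ratio, or for a
class of potentials.

The proof rests on one property of the mesons. Writing $\phi=e^{-h}$ and $k=h'$,
\begin{equation}
k>0\,,\qquad k'\ge0\,,
\label{logc}
\end{equation}
so that $\phi$ is a log-concave function of $\vec r$. This is due to Baumgartner,
Grosse and Martin \cite{BGM} (see also \cite{AB}), and we recall the short
argument.

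Since $(r^2\phi')'=2\mu r^2(V-E)\phi$, the function $r^2\phi'$ starts from zero,
first decreases and then increases. If it returned to zero, $\phi$ would not be
normalizable. Hence $r^2\phi'$ is negative and bounded, and $k>0$. Next fix
$r_0$, and put $k_0=k(r_0)$ and $\chi=e^{-k_0r}$. The Wronskian
$\omega=r^2(\chi\phi'-\phi\chi')$ vanishes at $0$, $r_0$ and $\infty$, and
$$\omega'=r\,\phi\,\chi\,G\,,\qquad G=r\,[\,2\mu(V-E)-k_0^2\,]+2k_0\,.$$
The function $G$ is convex, because $(rV)''=(r^2V')'/r\ge0$, and
$G(r_0)=-r_0k'(r_0)$. If $k'(r_0)$ were negative, $G$ would be positive on all of
$(0,r_0)$ or on all of $(r_0,\infty)$. Then $\omega$ could not vanish at both
ends of that interval. This proves Eq.~(\ref{logc}). In particular $\phi$ falls
off at least exponentially, and $k$ is bounded near the origin.

\section{How much energy does a string flip gain? \label{flip}}

The two ways of pairing the quarks into mesons give the wave functions
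\begin{equation}
w_A=\phi_1(r_{13})\,\phi_2(r_{24})\,,\qquad w_B=\phi_1(r_{14})\,\phi_2(r_{23})\,,
\end{equation}
which satisfy $(K+V_A-\Eth)\,w_A=(K+V_B-\Eth)\,w_B=0$. We use
$\vec R=\vec r_1-\vec r_2$, $\vec r_3$ and $\vec r_4$ as coordinates, with
$\vec r_2=0$. The overlap of the two pairings is measured by
\begin{equation}
g(R)=\int d^3r_3\,d^3r_4\ \min(w_A^2,w_B^2)\,.
\label{g}
\end{equation}
It is convenient to introduce
\begin{equation}
\frac2M=\frac1{M_1}+\frac1{M_2}\,,\qquad \lambda=\frac Mm\,,\qquad
\delta=\frac{M_2-M_1}{M_2+M_1}\,,\qquad \eta=\frac{\delta^2}{1+\lambda}\,.
\end{equation}
The mass condition in Eq.~(\ref{main}) then reads $\lambda>4(1+\delta)$.

We claim that the tetraquark is bound if
\begin{equation}
J[u]\equiv\int_0^\infty dR\,\Big[(2-g)\,u'^2+\lambda\,g'\,u\,u'
-\eta\,\frac{g'u^2}{R}\Big]<0
\label{J}
\end{equation}
for some function $u$ with $u(0)=0$ and $\int u'^2dR<\infty$. The potential
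enters this criterion only through $g$.

To derive it we use a trial function of the Heitler--London type \cite{HL}, with
the sum $w_A+w_B$ replaced by
\begin{equation}
W=(w_A^p+w_B^p)^{1/p}\,,\qquad p>2\,.
\end{equation}
Eventually $p\to\infty$, so that $W\to\max(w_A,w_B)$. Put $L=\ln(w_A/w_B)$ and
$\theta=w_A^p/W^p$. For a derivative with respect to any coordinate,
$$\nabla\ln W=\theta\,\nabla\ln w_A+(1-\theta)\,\nabla\ln w_B\,,\qquad
\nabla\theta=p\,\theta(1-\theta)\,\nabla L\,,$$
and therefore
$$\frac{\nabla^2W}{W}=\theta\,\frac{\nabla^2w_A}{w_A}
+(1-\theta)\,\frac{\nabla^2w_B}{w_B}+(p-1)\,\theta(1-\theta)\,|\nabla L|^2\,.$$
By Eq.~(\ref{U}), $U\le\theta V_A+(1-\theta)V_B$. The potentials thus cancel,
leaving
\begin{equation}
(H-\Eth)\,W\le-(p-1)\,\theta(1-\theta)\,\Gamma\,W\,,\qquad
\Gamma=\sum_i\frac{|\nabla_iL|^2}{2m_i}\,.
\label{sub}
\end{equation}

Now take $\psi=Wf(R)$, where $u=Rf$ is smooth and has compact support in
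$(0,\infty)$. Define
$$n_p(R)=\int d^3r_3\,d^3r_4\ W^2\,,\qquad
d\nu=\theta(1-\theta)\,W^2\,d^3r_3\,d^3r_4\,.$$
An integration by parts and Eq.~(\ref{sub}) give\footnote{Since
$\theta W^2\le w_A^2$ and $(1-\theta)W^2\le w_B^2$, all integrals below are
dominated by the norms and the kinetic and potential energies of the mesons.
Near $r_{ij}=0$ the gradients are bounded, so these points give no surface
terms.}
\begin{equation}
\langle\psi|H-\Eth|\psi\rangle\le\int d^3R\,
\Big[\frac{n_p f'^2}{M}-(p-1)\,f^2\!\int d\nu\,\Gamma\Big]\,.
\label{form}
\end{equation}
The first term is the cost of localizing the heavy quarks and the second is the
gain from the flip.

The main step is to bound the gain by derivatives of $n_p$. The operator
$\vec X=\nabla_1+\nabla_3$ annihilates $w_A$, and $\vec Y=\nabla_1+\nabla_4$
annihilates $w_B$. Put
$$\s=\vec Y\ln w_A=\vec YL\,,\qquad \t=\vec X\ln w_B=-\vec XL\,.$$
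Because $\vec X$ and $\vec Y$ commute, $X_is_j=0$. We then have
$$Y_jW^2=2\,\theta\,W^2s_j\,,\qquad
X_i(\theta W^2)=-(p-2)\,\theta(1-\theta)\,W^2\,t_i\,.$$
Under the integral over $\vec r_3$ and $\vec r_4$ both operators act as
$\partial/\partial\vec R$, so that
$$\frac{\partial^2n_p}{\partial R_i\,\partial R_j}=-2(p-2)\int d\nu\ t_i\,s_j\,.$$
In terms of components parallel and perpendicular to $\vec R$,
\begin{equation}
n_p''=-2(p-2)\int d\nu\ s_\parallel t_\parallel\,,\qquad
\frac{n_p'}{R}=-(p-2)\int d\nu\ \s_\perp\cdot\t_\perp\,.
\label{hess}
\end{equation}

The same two vectors control $\Gamma$. Translation invariance,
$\sum_i\nabla_iL=0$, implies $\s-\t=(\nabla_1-\nabla_2)L$ and
$\s+\t=(\nabla_4-\nabla_3)L$. With
$\vec v=(\nabla_1+\nabla_2)L=-(\nabla_3+\nabla_4)L$ we find
\begin{eqnarray}
4M\,\Gamma&=&(1+\lambda)\,v^2+2\delta\,\vec v\cdot(\s-\t\,)+|\s-\t\,|^2
+\lambda\,|\s+\t\,|^2\nonumber\\
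&\ge&(1-\eta)\,|\s-\t\,|^2+\lambda\,|\s+\t\,|^2\nonumber\\
&\ge&-4(1-\eta)\,\s_\perp\cdot\t_\perp+4\lambda\,s_\parallel t_\parallel\,.
\label{Gamma}
\end{eqnarray}
In the second line we minimized over $\vec v$. In the third we kept the
perpendicular part of $\s-\t$ and the parallel part of $\s+\t$. Since
$\Gamma\ge0$, we may replace $p-1$ by $p-2$ in Eq.~(\ref{form}).
Equations~(\ref{hess}) and (\ref{Gamma}) then yield
\begin{eqnarray}
\frac{M}{4\pi}\,\langle\psi|H-\Eth|\psi\rangle&\le&\int dR\,R^2
\Big[n_pf'^2+\frac\lambda2\,n_p''f^2-(1-\eta)\,\frac{n_p'}{R}\,f^2\Big]\nonumber\\
&=&\int dR\,\Big[n_p\,u'^2-\lambda\,n_p'\,u\,u'+\eta\,\frac{n_p'\,u^2}{R}\Big]\,,
\label{Jp}
\end{eqnarray}
where we used $R^2f'^2=u'^2-(u^2/R)'$ and integrated by parts.

As $p\to\infty$, $n_p$ stays between $1$ and $2$ and tends to $2-g$. After moving
all derivatives onto $u$, dominated convergence shows that the last integral
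tends to $J[u]$. Thus if $J[u]<0$, a large but finite $p$ gives a normalizable
state below threshold.

To complete the argument we need three properties of $g$, which is clearly
positive.

First, $g'$ is bounded, because $\nabla_1w_A^2$ and $\nabla_1w_B^2$ are
integrable uniformly in $R$.

Second, $g\to0$ at large $R$. Indeed one of $r_{13}$, $r_{23}$ is at least $R/2$,
so $g$ is bounded by the sum of the probabilities that the two mesons are larger
than $R/2$.

Third, $g$ is log-concave. By Eq.~(\ref{logc}) both $w_A^2$ and $w_B^2$ are
log-concave in $(\vec R,\vec r_3,\vec r_4)$, and hence so is their minimum.
Pr\'ekopa's theorem \cite{Prekopa} states that integrating a log-concave function
over some of its variables leaves a log-concave function of the others. Since
$g$ depends only on $|\vec R|$, it follows that
\begin{equation}
a(R)\equiv-g'/g\quad\mbox{is nonnegative and nondecreasing}\,,
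\label{a}
\end{equation}
where the right derivative is understood.

We can now drop the restriction to compact support.\footnote{Related ideas are
known in other settings. Goldstone and Jaffe \cite{GJ} used trial functions which
are flat along an open channel to prove binding in bent tubes. For convex bodies
the analog of $g$ is the covariogram, whose second derivatives can be expressed
through surface normals \cite{MRS}, much as in Eq.~(\ref{hess}).} The function
$g$ decays exponentially, so $\int Rg'^2dR$ is finite. Together with
$u^2\le R\int u'^2dR$ this bounds each term of $J$ by a constant times
$\int u'^2dR$. Smooth functions of compact support are dense in this norm among
those with $u(0)=0$. This establishes the criterion~(\ref{J}).

\section{The $\tq$ tetraquark \label{ccud}}

For $M_1=M_2$ we have $\eta=0$. Also $w_A=w_B$ at $R=0$, so that $g(0)=1$. We
choose $u=1-g$. Then $u'=a\,(1-u)$, and with $u$ as the integration variable
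\begin{equation}
J=\int_0^1du\ a\,(1-u)\,[\,1-(\lambda-1)\,u\,]\,.
\end{equation}
The bracket is positive below $u_*=1/(\lambda-1)$ and negative above it. Let
$a_*$ be the value of $a$ at $u_*$. It is positive, since $g$ has already
decreased there. By Eq.~(\ref{a}), $a\le a_*$ where the bracket is positive and
$a\ge a_*$ where it is negative. Replacing $a$ by $a_*$ can therefore only
increase $J$:
\begin{equation}
J\le a_*\int_0^1du\,(1-u)\,[\,1-(\lambda-1)\,u\,]=\frac{a_*}{6}\,(4-\lambda)\,.
\label{four}
\end{equation}
This is negative for $\lambda>4$, which proves Eq.~(\ref{main}) for equal heavy
masses.\footnote{Log-concavity of $g$ alone cannot give a number smaller than
four. For $g=e^{-R}$ and $\lambda=4$, $u=1-e^{-R}$ is a positive solution of the
Euler equation of $J$, and hence $J\ge0$ for all trial functions.}

The constituent masses used in \cite{GN}, $m_c=1.6\,$GeV and $m=350\,$MeV, give
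$\lambda\approx4.6$. Charm is thus heavy enough. Our trial function is a scalar,
symmetric in the quarks and in the antiquarks, as required for the orbital part
of the $I=0$, $J^P=1^+$ state considered there. The meson masses of a
spin-independent model correspond to the averages
$\bar m_D=(m_D+3m_{D^*})/4$. Instead of Eq.~(\ref{GN}) we therefore obtain
\begin{equation}
m_{T(\tq)}<\bar m_{D^0}+\bar m_{D^+}\approx3946\,{\rm MeV}\,.
\label{mT}
\end{equation}
This needs no baryon mass and no fit of the potential. It is about $60\,$MeV
below the present value of Eq.~(\ref{GN}), and the observed state satisfies it.

Three limitations should be kept in mind when applying Eq.~(\ref{mT}) to QCD.

a) Hyperfine forces are omitted. They place the physical $D\,D^*$ threshold
$71\,$MeV below the right side of Eq.~(\ref{mT}). They also supply an attraction
in the spin-zero $\bar u\,\bar d$ pair \cite{GN}. We have not bounded the net
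effect, and so have not proved that the state lies below $D\,D^*$.

b) The light quarks are nonrelativistic, there is no pion exchange, and
Eq.~(\ref{U}) is essential. In models with pairwise
$\vec\lambda_i\cdot\vec\lambda_j$ confinement the critical mass ratio is much
larger and depends strongly on $V$ \cite{RVV,Richard}.

c) Equation~(\ref{U}) assumes that the color state follows the strings at no cost
in energy. This favors binding \cite{VVR2,BC}. We remove the assumption in
Sec.~\ref{color}, at the price of a larger mass ratio.

\section{The $b\,c\,\bar{u}\,\bar{d}$ tetraquark \label{bc}}

For $M_1<M_2$ there are two new features. The last term in Eq.~(\ref{J}) is
positive, and $g_0\equiv g(0)$ is less than one because the mesons differ in
size. We first show that $g_0$ cannot be much smaller than one:
\begin{equation}
1-g_0\le\sqrt{\tfrac32}\;(\kappa-1)\,,\qquad\kappa=\mu_2/\mu_1\,.
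\label{g0}
\end{equation}

Let $\phi$ and $\chi$ be two positive radial functions whose Wronskian
$\omega=r^2(\phi\chi'-\chi\phi')$ vanishes at $0$ and $\infty$. Suppose that
$\nabla^2\chi/\chi-\nabla^2\phi/\phi$ is nondecreasing. Then $\omega'$ can change
sign only from negative to positive, so $\omega\le0$, that is,
$\chi'/\chi\le\phi'/\phi$. For $(\phi,\chi)=(\phi_1,\phi_2)$ the difference is
$2(\mu_2-\mu_1)V$ plus a constant. For $(\phi,\chi)=(\phi_2,\phi_1^\kappa)$ it is
$\kappa(\kappa-1)k_1^2$ plus a constant. Both are nondecreasing, and hence
\begin{equation}
k_1\le k_2\le\kappa\,k_1\,.
\label{comp}
\end{equation}

We now interpolate between the mesons with $h_\tau=(1-\tau)h_1+\tau h_2$, and put
$Z(\tau)=\ln\int d^3r\,e^{-2h_\tau}$. Then $Z(0)=Z(1)=0$ and
$Z''=4\,{\rm Var}(h_2-h_1)$, where the variance refers to the log-concave density
proportional to $e^{-2h_\tau}$. By Eq.~(\ref{comp}), the change of $h_2-h_1$
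between any two points is at most $\kappa-1$ times the change of $h_\tau$. Thus
$Z''\le(\kappa-1)^2\,{\rm Var}(2h_\tau)$.

For any log-concave probability density $\rho$ in $d$ dimensions, the variance of
$\ln\rho$ with respect to $\rho$ is at most $d$ (\cite{FMW}, Theorem 2.3). It
follows that $Z''\le3(\kappa-1)^2$, and so
$$S\equiv\int d^3r\,\phi_1\phi_2=e^{Z(1/2)}\ge e^{-3(\kappa-1)^2/8}\,.$$
At $R=0$ the scalar product of $w_A$ and $w_B$ is $S^2$. The Schwarz inequality
gives
$$1-g_0=\tfrac12\int|w_A^2-w_B^2|\le\tfrac12\,\|w_A-w_B\|\,\|w_A+w_B\|
=\sqrt{1-S^4}\,,$$
and Eq.~(\ref{g0}) follows from $1-e^{-x}\le x$.

For $\lambda>4(1+\delta)$ we have
$\kappa-1=2\delta/(\lambda+1-\delta)\le2\delta/(5+3\delta)$. Since
$\sqrt6<5/2$, Eq.~(\ref{g0}) implies
\begin{equation}
g_0\ge g_1\equiv\frac{10+\delta}{10+6\delta}\,.
\label{g1}
\end{equation}
In particular $(\lambda+2)\,g_0>(6+4\delta)\,g_1\ge6$.

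We next evaluate $J$ for $u=g_0-g$:
\begin{equation}
J=\int_0^{g_0}du\ a\,(g_0-u)\,[\,2-g_0-(\lambda-1)\,u\,]
+\eta\int_0^{g_0}du\ \frac{u^2}{R}\,.
\end{equation}
The bracket changes sign at $u_*=(2-g_0)/(\lambda-1)$, and $(\lambda+2)g_0>6$
means that $u_*<g_0/3$. As in Eq.~(\ref{four}), the first integral is at most
$a_*g_0^2\,[6-(\lambda+2)g_0]/6$.

For $u\le u_*$ we have $u=\int_0^Ra\,g\,dR\le a_*g_0R$. Since $1/R$ decreases
with $u$, this gives $1/R\le a_*g_0/\min(u,u_*)$ for all $u$. Hence
$$\int_0^{g_0}du\ \frac{u^2}{R}\le a_*g_0\Big(\frac{g_0^3}{3u_*}
+\frac{u_*^2}{6}\Big)\le\frac38\,\frac{a_*g_0^4}{u_*}\,.$$
Using $\eta/u_*\le\delta^2/(2-g_0)$ and $\lambda>4(1+\delta)$, we arrive at
\begin{equation}
\frac{6J}{a_*g_0^2}<F(g_0)\equiv6-(6+4\delta)\,g_0
+\frac94\,\frac{\delta^2g_0^2}{2-g_0}\,.
\end{equation}
The function $F$ is convex, so it suffices to check the ends of the interval
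$[g_1,1]$:
\begin{eqnarray}
F(1)&=&-4\delta+\tfrac94\,\delta^2\le0\,,\nonumber\\
F(g_1)&=&-\delta\ \frac{(10+4\delta)(10+11\delta)-\frac94\,\delta\,(10+\delta)^2}
{(10+6\delta)(10+11\delta)}\le0\,.
\end{eqnarray}
The last inequality holds because, for $0\le\delta\le1$, the first term in the
numerator is at least $294\,\delta$ and the second is at most $273\,\delta$. Thus
$J<0$, and the proof of Eq.~(\ref{main}) is complete. In particular
$b\,c\,\bar u\,\bar d$ lies below its spin-averaged threshold, about $7.29\,$GeV.

\section{Does the binding survive dynamical color? \label{color}}

The color states $|A\rangle$ and $|B\rangle$ of the two pairings have the overlap
$\langle A|B\rangle=1/N_c$, and they span the color singlet space. The potential
is then a $2\times2$ matrix. Following Bicudo and Cardoso \cite{BC}, we take its
eigenvalues to be $V_A$ and $V_B$, with the lower one belonging to the color
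state of the cheaper pairing. We thus replace Eq.~(\ref{U}) by
\begin{equation}
U\le V_B-(V_B-V_A)\,|A\rangle\langle A|\qquad\mbox{for}\quad V_A\le V_B\,,
\label{Ucolor}
\end{equation}
and by the same relation with $A\leftrightarrow B$ elsewhere. The ``triple
flip-flop'' potential of \cite{BC}, which includes the connected network, also
obeys this inequality.\footnote{Its eigenvalues are the two lowest of $V_A$,
$V_B$ and the network energy. Where the network is cheapest, both are at most
$\min(V_A,V_B)$. Elsewhere the eigenvectors are unchanged and the upper
eigenvalue can only be lowered.} For $M_1=M_2=M$, and any $V$ obeying
Eq.~(\ref{class}), we will show that
\begin{equation}
E_T<\Eth\qquad\mbox{whenever}\qquad M/m>3N_c+2\,.
\label{maincolor}
\end{equation}

Take $\psi=\Psi f(R)$ with $\Psi=w_A|A\rangle+w_B|B\rangle$. It is enough to
consider equality in Eq.~(\ref{Ucolor}). Where $V_A\le V_B$ one finds
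$(H-\Eth)\Psi=-(V_B-V_A)\,w_B|A\rangle/N_c$, and similarly in the other region.
The scalar product of this with $\Psi$ is at most $-|V_A-V_B|\,w_Aw_B/N_c$. At
fixed $R$ the squared norm of $\Psi$ is at most $2(1+1/N_c)$. Hence
\begin{equation}
\langle\psi|H-\Eth|\psi\rangle\le\frac1{N_c}\int d^3R\,
\Big[\frac{2(N_c+1)}{M}\,f'^2-I\,f^2\Big]\,,
\label{formcolor}
\end{equation}
where $I(R)=\int d^3r_3\,d^3r_4\,|V_A-V_B|\,w_Aw_B$.

The exchange integral $I$ is again controlled by $g$. With $\mu=\mu_1=\mu_2$, the
meson equations imply
$$(V_A-V_B)\,w_Aw_B=\frac1{2\mu}\sum_{i=3,4}\nabla_i\cdot(w_Aw_B\,\nabla_iL)\,.$$
We multiply by $-\sigma(L)$, where $\sigma$ increases from $-1$ to $1$, and
integrate by parts. Since
$|\nabla_3L|^2+|\nabla_4L|^2\ge\frac12|\s+\t\,|^2\ge2s_\parallel t_\parallel$,
$$I\ge\frac1\mu\int d^3r_3\,d^3r_4\ \sigma'(L)\,w_Aw_B\,s_\parallel t_\parallel\,.$$
Choose $\sigma'=c_p\,[2\cosh(pL/2)]^{2/p-2}$, which makes
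$\sigma'w_Aw_B=c_p\,\theta(1-\theta)W^2$. The normalization $\int\sigma'dL=2$
gives $c_p/2p\to1$ as $p\to\infty$. Equation~(\ref{hess}) now yields
\begin{equation}
I\ge-\frac{c_p\,n_p''}{2(p-2)\,\mu}\ \longrightarrow\ \frac{g''}{\mu}\,,
\end{equation}
where the limit holds after integration against $f^2$.

Since $M/\mu=1+\lambda$, the right side of Eq.~(\ref{formcolor}) is at most
$8\pi/(N_cM)$ times
$$J_c[u]=\int_0^\infty dR\,\big[(N_c+1)\,u'^2+(1+\lambda)\,g'\,u\,u'\big]\,.$$
As in Sec.~\ref{flip} we may use $u=1-g$. The argument which led to
Eq.~(\ref{four}), now with $u_*=(N_c+1)/(1+\lambda)$, gives
\begin{equation}
J_c=\int_0^1du\ a\,(1-u)\,[\,N_c+1-(1+\lambda)\,u\,]
\le\frac{a_*}{6}\,(3N_c+2-\lambda)\,.
\end{equation}
This proves Eq.~(\ref{maincolor}).

For $N_c=3$ the condition is $M/m>11$. It holds for bottom, where
$M/m\approx14$, but not for charm. The trial state is symmetric under the joint
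exchange of the colors and positions of either pair. Fermi statistics then
requires a spin-zero $b\,b$ pair, and allows $I(J^P)=0(1^+)$ and $1(0^+)$, which
are degenerate here. As noted in \cite{BC}, the channels which bind in flip-flop
models do not all agree with those which bind on the lattice.

\section{Summary and Conclusions}

We have shown that in the spin-independent string model a
$Q\,Q'\,\bar q\,\bar q$ tetraquark is bound once both heavy masses exceed $4m$,
for every confining potential with a nondecreasing effective charge. This extends
the stability argument from the heavy quark limit, and from the ratio $6402$, to
the physical $c\,c$, $b\,c$ and $b\,b$ systems. With dynamical color, a ratio
above $11$ suffices for equal heavy masses. Both conditions are sufficient only.
Proofs for smaller mass ratios, and for binding below the physical $D\,D^*$
threshold once spin is included, remain open.

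\end{document}
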